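\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Approximating the joint spectral radius is PSPACE-complete]{Approximating the joint spectral radius is PSPACE-complete, already for positive $2\times 2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\noindent Abstract. The joint spectral radius of finitely many matrices is the largest exponential rate at which their products can grow. When the size of the matrices is fixed, it can be approximated with relative accuracy $1-\epsilon$ in time polynomial in $1/\epsilon$. This is exponential in the number of digits obtained. We determine the complexity of computing these digits: with $\epsilon$ written in binary, the approximation problem is PSPACE-complete.

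Hardness occurs in the smallest possible size. It is PSPACE-complete to approximate, with additive error one, the joint spectral radius of a list of $2\times2$ matrices with positive integer entries. The problem is also PSPACE-complete for a fixed number of $3\times3$ matrices, and for two matrices of a fixed size. The proofs rest on a simulation of automata with $r$ counters by matrices of size $r+1$, in which neither the states of the automaton nor its zero tests require additional dimensions.

It follows that, unless NP${}={}$PSPACE, neither stability nor instability of planar positive switched systems has certificates of polynomial length. We also prove that the inequality $\rho(A_1^{\otimes k}+\cdots+A_m^{\otimes k})<1$, which Blondel and Nesterov showed to be NP-hard to decide, is PSPACE-complete when $k$ is an even integer written in binary.

\section{Introduction}

Let $A_1,\dots,A_m$ be real matrices of size $n$. For a word $\sigma=\sigma_1\cdots\sigma_\ell$ over $\{1,\dots,m\}$ we write $|\sigma|=\ell$ and $A_\sigma=A_{\sigma_\ell}\cdots A_{\sigma_1}$. The \emph{joint spectral radius}, introduced by Rota and Strang \cite{RS}, is
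\[
\rho=\rho(A_1,\dots,A_m)=\lim_{\ell\to\infty}\ \max_{|\sigma|=\ell}\|A_\sigma\|^{1/\ell}.
\]
The choice of norm is immaterial. The switched system $x_{t+1}=A_{\sigma_{t+1}}x_t$ is asymptotically stable under arbitrary switching exactly when $\rho<1$. The same quantity governs the regularity of wavelets, the capacity of constrained codes and the growth of several combinatorial languages; see \cite{Ju}.

Following \cite{BN}, we say that $\xi$ approximates $\rho$ with \emph{relative accuracy} $1-\epsilon$ if $(1-\epsilon)\xi\le\rho\le\xi$. Tsitsiklis and Blondel \cite{TB} proved that approximation is NP-hard, using matrices whose size grows with the instance. The exact question ``$\rho\le1$?'' is undecidable \cite{BT}, even in a fixed size \cite{BC}, but this does not tell us what approximations cost. In the other direction, Blondel and Nesterov \cite{BN} obtained relative accuracy $1-\epsilon$ in time $n^{O((\ln m)/\epsilon)}$ from the spectral radius of a sum of Kronecker powers. If these powers are restricted to symmetric tensors, as in \cite{Pr97,PJ}, the running time becomes polynomial in $1/\epsilon$ for every fixed $n$. An earlier geometric algorithm of Protasov \cite{Pr96} has this property too.

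A running time polynomial in $1/\epsilon$ is exponential in the number of correct digits, whereas the digits of the spectral radius of one matrix can be found in polynomial time. There are reasons to hope for something similar for sets of small matrices. The invariant polytope algorithm \cite{GP} usually stops in practice with the exact value. For each finite set, the lower bounds given by products of length at most $\ell$ converge faster than any power of $1/\ell$ \cite{Mo}. For the best understood pairs of non-negative $2\times2$ matrices, the optimal products are Sturmian and so have a very short description \cite{BM}. To our knowledge, no hardness result for approximation was available in size two or three, and the complexity class of the problem had not been determined in any size.

\medskip

In this paper we determine it. All input numbers, including the accuracy, are rational and written in binary. It is convenient to work with the following \emph{gap problem}: given $A_1,\dots,A_m$ and $\delta\in(0,1)$, with the promise that
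\begin{equation}\label{gap}
\rho\le1-\delta\qquad\mbox{or}\qquad\rho\ge1+\delta,
\end{equation}
decide which inequality holds. An approximation $\xi$ of relative accuracy $1-\delta$ settles this, since $\xi\le1$ in the first case and $\xi>1$ in the second.

We prove in Theorem \ref{t-main} that the joint spectral radius can be approximated in polynomial space, and that the gap problem is PSPACE-hard in each of the following cases:
\begin{itemize}
\item the matrices are $2\times2$ and have positive entries;
\item the matrices are $3\times3$ and their number is a fixed constant;
\item there are two matrices and their size is a fixed constant.
\end{itemize}
The first case is the main one. Size one is trivial, so the full difficulty of the problem appears as soon as the matrices fail to commute. In particular, unless P${}={}$PSPACE, no algorithm computes the joint spectral radius of positive $2\times2$ matrices in time polynomial in the length of the input and in $\ln(1/\epsilon)$. Some algebraic questions on $2\times2$ matrices, such as mortality, are known to be NP-hard \cite{BHP}. Those questions are about exact equalities, and their hardness does not carry over to growth rates.

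\medskip

Here is the idea of the proof, together with the plan of the paper. The upper bound comes first (Section \ref{s-upper}). It combines the Kronecker inequalities of \cite{BN} with parallel linear algebra.

For the lower bound we have to make $2\times2$ matrices compute. Such a matrix acts on a single projective coordinate $z$. Near the maps $z\mapsto\lambda z+b$, the logarithm of its expansion factor is essentially an affine function of $z$, and an affine function cannot test whether $z$ has a prescribed value. In the theory of probabilistic automata such tests are performed with squares, which are computed in a Kronecker product at the price of a larger size (see \cite{BC}). We observe that the square is already present, because
\[
z^2-(\lambda z+b)^2-(1-\lambda^2)(z-c)^2
\]
is an affine function of $z$ for every $c$. The first two terms telescope along a trajectory; in the language of ergodic optimization \cite{Je}, they form a coboundary. Hence a map that contracts very slightly can charge a quadratic cost while leaving $z$ almost unchanged. In Sections \ref{s-affine} and \ref{s-matrices} we use this to simulate counter automata, including their states, with one dimension for each counter.

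In Section \ref{s-two} we show that one counter is enough to evaluate a quantified Boolean formula. The idea of packing a stack of counters into one integer, and of using the stack to enumerate all plays of a game, is due to Fearnley and Jurdzi\'nski \cite{FJ}. Their automata have exact inequality guards, which are not available here, and we give a self-contained construction with quadratic costs. Section \ref{s-fixed} treats a fixed number of matrices. The main theorem and its consequences are collected in Section \ref{s-complexity}, and Section \ref{s-discussion} describes what the results leave open.

We write $|\cdot|$ for the Euclidean norm of a vector and $|\cdot|_\infty$ for the maximum norm.

\section{Approximation in polynomial space}\label{s-upper}

Let $k\ge2$ be an even integer and put $S_k=A_1^{\otimes k}+\cdots+A_m^{\otimes k}$. This matrix has size $n^k$, which is doubly exponential when $k$ is written in binary. We therefore use the operator
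\[
(Bf)(x)=\sum_{i=1}^m f(A_ix)
\]
on the space of real homogeneous polynomials of degree $k$ in $n$ variables. That space has dimension at most $(k+1)^n$. The first part of the next lemma is known \cite{BN,Pr97,PJ}; we include the short proof.

\begin{lemma}\label{l-lift}
We have $\rho(B)=\rho(S_k)$ and $\rho^k\le\rho(S_k)\le m\rho^k$. For $\tau>0$, the inequality $\rho(B)<\tau$ holds if and only if all coefficients of the polynomial $u\mapsto\det((\tau+u)I-B)$ are positive.
\end{lemma}

\begin{proof}
Use the spectral norm and let $N_\ell=\sum_{|\sigma|=\ell}\|A_\sigma\|^k$. Every form can be written as $f(x)=\langle v,x^{\otimes k}\rangle$, and then $B^\ell f(x)=\langle v,S_k^\ell x^{\otimes k}\rangle$. Hence $\|B^\ell\|\le c\|S_k^\ell\|\le cN_\ell$, with $c$ independent of $\ell$. Conversely, take $f(x)=|x|^k$. Some column of $A_\sigma$ has norm at least $\|A_\sigma\|/\sqrt n$, so the values of $B^\ell f$ at the $n$ basis vectors add up to at least $n^{-k/2}N_\ell$. Therefore $\rho(B)=\rho(S_k)=\lim N_\ell^{1/\ell}$. The two inequalities follow because $N_\ell$ is a sum of $m^\ell$ terms.

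If $\rho(B)<\tau$, the real monic polynomial $\det((\tau+u)I-B)$ has all its roots in the open left half-plane, so its coefficients are positive. For the converse, note that the non-negative forms make up a proper cone (closed, convex, pointed and with nonempty interior), and that $B$ maps this cone into itself. The spectral radius of an operator that preserves a proper cone is one of its eigenvalues \cite[Chapter 1]{BP}. A polynomial with positive coefficients has no root $u\ge0$, so $\rho(B)-\tau<0$.
\end{proof}

We use the following standard fact. The product of a list of square integer matrices, and the characteristic polynomial of an integer matrix, are computable by uniform circuits of polynomial size and polylogarithmic depth \cite{Be,Co}. They are therefore computable with a work space that is polylogarithmic in the length of the input \cite{Bo}.

\begin{theorem}\label{t-upper}
Given rational matrices $A_1,\dots,A_m$, an even integer $k\ge2$ and a rational $t>0$, one can decide in polynomial space whether $\rho(S_k)<t^k$. Given the matrices and a rational $\epsilon\in(0,1)$, one can compute in polynomial space an approximation of $\rho$ of relative accuracy $1-\epsilon$.
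\end{theorem}

\begin{proof}
For the first statement we may clear denominators and assume that the matrices and $t$ are integral. Let $L$ be the length of the input. If $f$ is a monomial, then $f(A_ix)$ is a product of $k$ linear forms. Multiplication by a linear form, followed by deletion of the terms of degree more than $k$ in some variable, is given by an integer matrix of size $(k+1)^n$. Thus each entry of $B$ in the monomial basis is a sum of $m$ entries of products of $k$ such matrices.

The list of these matrices has length $2^{L^{O(1)}}$, and each of its bits is computable in space $L^{O(1)}$. By the fact above, the same holds for the bits of $B-t^kI$, and then for the bits of its characteristic polynomial. As usual, intermediate results are not stored; their bits are recomputed when needed. Lemma \ref{l-lift} with $\tau=t^k$ gives the answer.

For the second statement, choose an even $k\ge2$ with $k\ge(2\ln m)/\epsilon$, and let $\rho_k=\rho(S_k)^{1/k}$. By Lemma \ref{l-lift},
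\[
(1-\epsilon/2)\rho_k\le m^{-1/k}\rho_k\le\rho\le\rho_k.
\]
Let $D$ be a common denominator of the entries. A nonzero integer matrix has norm at least one, so either $\rho=0$ or $\rho\ge1/D$. The comparison of $\rho_k$ with $1/D$ tells which. In the second case, polynomially many further comparisons give by bisection a rational $\xi$ with $\rho_k\le\xi\le(1+\epsilon/2)\rho_k$. Then $(1-\epsilon)\xi\le\rho\le\xi$.
\end{proof}

\section{Counter automata and affine systems}\label{s-affine}

We now turn to lower bounds. The automata that we simulate have no guards, and their counters may be negative. Instead of being tested, a counter is charged for its square.

\begin{definition}\label{d-aut}
An \emph{automaton with $r$ counters} consists of states $0,\dots,s$ with $s\ge1$, an integer $T\ge100$, and a finite list of transitions $e=(p,q,a,w)$. Here $p$ and $q$ are the source and the target of $e$, the \emph{update} $a$ lies in $\Z^r$, and the \emph{weight} $w$ is a rational vector in $[0,1]^r$.

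A \emph{run} is a sequence of transitions $e_1,\dots,e_\ell$ that forms a path starting in state $0$. If $e_t$ has update $a_t$ and weight $w_t$, the counter values of the run are $y_t=a_1+\cdots+a_t$, and its \emph{cost} is
\[
\frac{\ell}{T}+\sum_{t=1}^{\ell}\sum_{j=1}^r w_{t,j}\,y_{t,j}^2 .
\]
The run is \emph{accepting} if it ends in state $s$ and $y_\ell=0$. The automaton is \emph{cheap} if some accepting run has cost at most $1/100$. It is \emph{expensive} if every accepting run has cost at least $1$.
\end{definition}

Fix such an automaton. Let $\bar a\ge1$ be the least positive integer that bounds the maximum norms of all updates, and put
\begin{equation}\label{constants}
Z=T\bar a,\qquad \theta=\frac1{100T},\qquad \eta=\frac{\theta}{100\,rTZ^2},\qquad H=\frac2\eta .
\end{equation}
We shall represent the state $q$ and the counter values $y$ together by a point of $\R^r$ close to $qH\one+y$, where $\one=(1,\dots,1)^T$.

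Our alphabet consists of the transitions and of one further letter $*$, which restarts the automaton. To each letter we attach an affine map $F_e$ of $\R^r$ and a quadratic \emph{charge} $K_e$. For a transition $e=(p,q,a,w)$, let
\[
\mu_j=\theta w_j+\eta\in[\eta,2\theta],\qquad M=\mathrm{diag}(\mu_1,\dots,\mu_r),\qquad \zeta=z-pH\one+a,
\]
and define
\[
F_e(z)=qH\one+(I-M)\zeta,\qquad K_e(z)=\frac\theta T+\sum_{j=1}^r\mu_j(2-\mu_j)\,\zeta_j^2 .
\]
The letter $*$ is regarded as having source $s$ and update $0$. For it we put $\zeta=z-sH\one$ and
\[
F_*(z)=0,\qquad K_*(z)=|\zeta|^2-\frac\theta4 .
\]
The \emph{reward} of a letter $e$ is
\begin{equation}\label{reward}
g_e(z)=|z|^2-|F_e(z)|^2-K_e(z).
\end{equation}
Since $1-(1-\mu)^2=\mu(2-\mu)$, the quadratic terms in (\ref{reward}) cancel, for $*$ as well as for the transitions. Thus \emph{every $g_e$ is an affine function}.

A word $\sigma=e_1\cdots e_\ell$, which need not be a path, defines a trajectory $z_0=0$, $z_t=F_{e_t}(z_{t-1})$. Its total reward is
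\begin{equation}\label{telescope}
G_\sigma=\sum_{t=1}^\ell g_{e_t}(z_{t-1})=-|z_\ell|^2-\sum_{t=1}^\ell K_{e_t}(z_{t-1}).
\end{equation}

\begin{lemma}\label{l-affine}
If the automaton is expensive, then $G_\sigma\le0$ for every word $\sigma$. If it is cheap, there is a word $\sigma$ that ends with $*$ and satisfies $|\sigma|\le T$ and $G_\sigma\ge\theta/8$.
\end{lemma}

\begin{proof}
A \emph{round} is a word $e_1\cdots e_\ell\,*$ in which $e_1,\dots,e_\ell$ are transitions and $\ell\ge0$. It starts and ends at $z=0$. Let $\zeta_t$, $M_t$ and $\mu_{t,j}$ be the values of $\zeta$, $M$ and $\mu_j$ at its $t$-th letter, and put
\[
Q=\sum_{t=1}^\ell\sum_j\mu_{t,j}\zeta_{t,j}^2 .
\]
By (\ref{telescope}), the reward of the round equals $\theta/4-S$, where
\begin{equation}\label{S}
\frac{\ell\theta}T+Q+|\zeta_{\ell+1}|^2\ \le\ S\ \le\ \frac{\ell\theta}T+2Q+|\zeta_{\ell+1}|^2 .
\end{equation}

Suppose for the moment that $e_1,\dots,e_\ell$ is a run that ends in $s$, and that $\ell\le T$. Put $y_{\ell+1}=y_\ell$ and let $D_t=\zeta_t-y_t$ be the drift caused by the contractions. Then $D_1=0$ and
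\begin{equation}\label{drift}
D_{t+1}=D_t-M_t\zeta_t=(I-M_t)D_t-M_ty_t .
\end{equation}
Let $Q'=\sum_{t\le\ell}\sum_j\mu_{t,j}y_{t,j}^2$. For each $j$ we have $\sum_{t\le\ell}\mu_{t,j}\le2\theta T=1/50$. We apply the Cauchy--Schwarz inequality, coordinate by coordinate, to each of the two recursions in (\ref{drift}) and obtain
\begin{equation}\label{driftbound}
|D_t|^2\le\frac{\min(Q,Q')}{50},\qquad
\sum_{t\le\ell}\sum_j\mu_{t,j}D_{t,j}^2\le\frac{\min(Q,Q')}{2500}.
\end{equation}
Since $(u+v)^2\le2u^2+2v^2$, it follows that
\begin{equation}\label{QQ}
Q'\le2.001\,Q,\qquad Q\le2.001\,Q'.
\end{equation}

Assume that the automaton is expensive. We claim that $S\ge\theta/4$ for every round. Suppose not. Then $\ell<T/4$ by (\ref{S}). If the first $t-1$ letters form a run that ends in $q$, then
\[
|z_{t-1}-qH\one|_\infty\le(t-1)\bar a .
\]
If the $t$-th letter had a source different from $q$, every coordinate of $\zeta_t$ would have absolute value at least $H-Z\ge H/2$. This would give $S\ge\eta H^2/4\ge1$. By induction on $t\le\ell+1$, the transitions form a run that ends in $s$. From (\ref{S}) and (\ref{driftbound}),
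\[
|y_\ell|\le|\zeta_{\ell+1}|+|D_{\ell+1}|\le2\sqrt S<1 .
\]
The vector $y_\ell$ is integral, so the run is accepting. Since $\theta w_{t,j}\le\mu_{t,j}$, its cost is at most
\[
\frac\ell T+\frac{Q'}\theta\le\frac{3S}\theta<1,
\]
by (\ref{QQ}) and (\ref{S}). This contradiction proves the claim. Every word is a sequence of rounds followed by a word without $*$, and the charges of transitions are non-negative. Hence $G_\sigma\le0$ by (\ref{telescope}).

Assume now that the automaton is cheap, and form a round from an accepting run of cost at most $1/100$. Then $\ell\le T/100$ and $|y_t|_\infty\le Z$, so
\[
Q'\le\frac\theta{100}+\eta\,rTZ^2=\frac\theta{50}.
\]
As $y_\ell=0$, we have $\zeta_{\ell+1}=D_{\ell+1}$. Now (\ref{S}), (\ref{driftbound}) and (\ref{QQ}) give
\[
S\le\frac\theta{100}+5Q'\le\frac\theta8 .
\]
The round has length $\ell+1\le T$ and reward at least $\theta/8$.
\end{proof}

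\section{From affine systems to matrices}\label{s-matrices}

Because the rewards are affine, one more coordinate suffices to turn them into growth rates. Write
\[
F_e(z)=\Lambda_ez+b_e,\qquad g_e(z)=v_e+u_e^Tz .
\]
Each $\Lambda_e$ is diagonal, with entries in $[0,1-\eta]$. Define
\[
R=\frac2\eta\max\Big(1,\max_e|b_e|_\infty\Big),\qquad
C=\max\Big(1,\max_e\big(|v_e|+R\|u_e\|_1\big)\Big),
\]
\[
h=\frac{\eta\theta}{100\,TC^2},\qquad \delta=\frac{h\theta}{100\,T},
\]
and consider the matrices
\begin{equation}\label{matrices}
A_e=\begin{pmatrix}1+hv_e&hu_e^T\\ b_e&\Lambda_e\end{pmatrix}
\end{equation}
of size $r+1$.

\begin{lemma}\label{l-linear}
Each $A_e$ maps the nonzero vectors of the cone
\[
\mathcal K=\{(x_0,x)\in\R\times\R^r:\ |x|_\infty\le Rx_0\}
\]
into the interior of $\mathcal K$. The first coordinate $\gamma_\sigma$ of $A_\sigma(1,0)^T$ satisfies
\[
\gamma_\sigma\le\|A_\sigma\|_\infty\le2R\gamma_\sigma,\qquad
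|\ln\gamma_\sigma-hG_\sigma|\le3\delta|\sigma| .
\]
\end{lemma}

\begin{proof}
On the box $|z|_\infty\le R$ we have $|F_e(z)|_\infty\le(1-\eta/2)R$ and $|hg_e(z)|\le hC\le\eta/4$. Moreover,
\[
A_e\binom1z=(1+hg_e(z))\binom1{\tilde F_e(z)},\qquad
\tilde F_e(z)=\frac{F_e(z)}{1+hg_e(z)} .
\]
So $\tilde F_e$ maps the box into its interior, which is the first assertion.

If $|x|_\infty\le1/2$ with $x\in\R^{r+1}$, both vectors $(1,0)^T\pm x$ lie in $\mathcal K$. Their images under $A_\sigma$ lie in $\mathcal K$ and have first coordinates that add up to $2\gamma_\sigma$. Subtracting the two images gives $|A_\sigma x|_\infty\le R\gamma_\sigma$. This proves the upper bound on the norm, and the lower bound is clear.

Let $z_t$ and $\tilde z_t$ be the trajectories of $\sigma=e_1\cdots e_\ell$ from $0$ under the maps $F_e$ and $\tilde F_e$. Both stay in the box. There $|\tilde F_e-F_e|_\infty\le2hCR$, and $F_e$ contracts distances by the factor $1-\eta$. Hence $|\tilde z_t-z_t|_\infty\le2hCR/\eta$ for all $t$. Since $\|u_e\|_1\le C/R$, the rewards along the two trajectories differ by at most $2hC^2/\eta$ at each step. Finally,
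\[
\ln\gamma_\sigma=\sum_{t=1}^\ell\ln\big(1+hg_{e_t}(\tilde z_{t-1})\big),
\]
and $|\ln(1+x)-x|\le x^2$ for $|x|\le1/2$. The total error in each step is thus at most $3h^2C^2/\eta=3\delta$.
\end{proof}

This gives the reduction on which all our lower bounds depend.

\begin{theorem}\label{t-reduction}
From an automaton with $r$ counters and $m-1$ transitions one can construct, in polynomial time, $m$ rational matrices of size $r+1$ and a rational $\delta\in(0,1)$ such that
\[
\begin{array}{ll}
\rho\ge1+\delta&\mbox{if the automaton is cheap,}\\
\rho\le1-\delta&\mbox{if the automaton is expensive.}
\end{array}
\]
The number $1/\delta$ is bounded by a fixed polynomial in $r$, $s$, $T$ and $\bar a$. If $r=1$, the matrices can be taken with positive entries.
\end{theorem}

\begin{proof}
Consider the matrices (\ref{matrices}). If the automaton is expensive, Lemmas \ref{l-affine} and \ref{l-linear} give $\ln\gamma_\sigma\le3\delta|\sigma|$ for all $\sigma$. The joint spectral radius is then at most $e^{3\delta}\le1+4\delta$.

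If the automaton is cheap, let $\sigma$ be the word of Lemma \ref{l-affine}. It brings $z$ back to $0$, so its $j$-th power has reward $jG_\sigma$. We have
\[
hG_\sigma\ge h\theta/8=12.5\,\delta T\ge12.5\,\delta|\sigma|,
\]
and therefore $\ln\gamma_{\sigma^j}\ge9\delta j|\sigma|$. The joint spectral radius is at least $1+9\delta$.

Dividing all the matrices by $1+6\delta$ gives the stated inequalities. The construction consists of a fixed number of explicit formulas, so it runs in polynomial time. The quantities $1/\eta$, $H$, $R$, $C$, $1/h$ and $1/\delta$ are, in turn, bounded by polynomials in $r$, $s$, $T$ and $\bar a$.

If $r=1$, the cone $\mathcal K$ is generated by $(1,R)^T$ and $(1,-R)^T$. By Lemma \ref{l-linear}, all the matrices have positive entries in this basis.
\end{proof}

\section{Matrices of size two}\label{s-two}

We reduce from the truth of quantified Boolean formulas
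\[
\Phi=\mathsf Q_1X_1\cdots\mathsf Q_\nu X_\nu\ \varphi(X_1,\dots,X_\nu),
\]
where each $\mathsf Q_i$ is $\exists$ or $\forall$ and $\varphi$ is a conjunction of $p$ clauses with three literals each. This problem is PSPACE-complete \cite{SM}. We first describe a procedure with many counters and exact tests, and then pack all its counters into one.

The counters start at zero and are arranged in groups $0,1,\dots,\nu$. Group $i$ contains
\begin{itemize}
\item a counter $L_i$;
\item a counter $U_i$, if $i\ge1$;
\item a counter $V_{i+1}$, if $i<\nu$ and $X_{i+1}$ is universally quantified.
\end{itemize}
Group $\nu$ also contains one counter for each clause. The \emph{test of level $i$} is passed if all counters in the groups $i,\dots,\nu$ are zero. The graph of the procedure is a chain of steps that starts in state $0$ and has three parts. Alternatives within a step are parallel transitions.

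\begin{enumerate}
\item \emph{Choice steps} $i=1,\dots,\nu$. Choose a value $0$ or $1$ for $X_i$. Add it to $U_i$, and to $V_i$ if that counter exists. Add to each clause counter the number of literals of the clause that this choice makes true. The first choice step also adds $1$ to each of $L_0,\dots,L_\nu$.
\item \emph{Clause steps} $j=1,\dots,p$. Subtract $1$, $2$ or $3$ from the counter of the $j$-th clause.
\item \emph{Closing steps} $i=\nu,\nu-1,\dots,0$. Subtract $2^{\nu-i}$ from $L_i$, subtract either $0$ or $2^{\nu-i}$ from $U_i$, and subtract $2^{\nu-i-1}$ from $V_{i+1}$, omitting the counters that do not exist. Then perform the test of level $i$.
\end{enumerate}
After each closing step $i\ge1$ there is an additional transition, without update, that leads back to state $0$. Closing step $0$ leads to the final state $s$, which has no outgoing transition.

\begin{lemma}\label{l-qbf}
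The formula $\Phi$ is true if and only if some path from $0$ to $s$ passes all its tests. In that case there is such a path of length at most $\ell_0=2^\nu(2\nu+p+2)$.
\end{lemma}

\begin{proof}
A path from $0$ to $s$ chooses a sequence of assignments, one in each passage through the choice steps. The executions of closing step $i$ cut this sequence into pieces, which we call \emph{$i$-blocks}. Each $\nu$-block is a single assignment, each $i$-block with $i<\nu$ is a union of $(i+1)$-blocks, and there is one $0$-block.

Suppose that all tests are passed. Then the counters of group $i$ are zero at the beginning and at the end of each $i$-block. The clause counters show that every chosen assignment satisfies $\varphi$. The counter $L_i$ shows that an $i$-block has exactly $2^{\nu-i}$ assignments. For $i<\nu$ it therefore consists of two $(i+1)$-blocks. The counter $U_i$ shows that $X_i$ is constant on each $i$-block, and hence so are $X_1,\dots,X_i$. If $X_{i+1}$ is universal, the counter $V_{i+1}$ shows that it takes opposite values on the two halves of each $i$-block. By downward induction on $i$, the formula
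\[
\mathsf Q_{i+1}X_{i+1}\cdots\mathsf Q_\nu X_\nu\ \varphi
\]
is true for the values that $X_1,\dots,X_i$ take on any $i$-block. For $i=0$ this says that $\Phi$ is true.

Conversely, suppose that $\Phi$ is true. A winning strategy gives a complete binary tree of depth $\nu$ whose leaves are satisfying assignments: at a universal variable the two children carry the two values, and at an existential variable both carry the winning value. Choose the leaves from left to right, and execute closing step $i$ whenever a subtree rooted at depth $i$ has been completed. With the appropriate alternatives in the clause and closing steps, all tests are passed. Each leaf uses at most $2\nu+p+2$ transitions.
\end{proof}

The tests involve only the counters from some group onwards. This is what allows a single square to replace them.

\begin{theorem}\label{t-two}
The gap problem is PSPACE-hard for $2\times2$ matrices with positive entries.
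\end{theorem}

\begin{proof}
List the counters as $x_1,\dots,x_J$, beginning with group $0$ and ending with group $\nu$. Put
\[
T=200\,\ell_0,\qquad W=2^{\nu+2}T,\qquad P=4WT .
\]
We define an automaton with the same graph and with the single counter
\[
y=\sum_{j=1}^Jx_jP^j .
\]
The updates of $y$ are those induced by the updates of the $x_j$. Closing step $i$ has weight $4P^{-2j}$, where $x_j$ is the first counter of group $i$. All other transitions have weight zero. The automaton can be written down in polynomial time.

In a run of length less than $T$ we always have $|x_j|\le W$ for all $j$. At closing step $i$, with $j$ as above, write
\[
\frac y{P^j}=N+f,\qquad N=\sum_{j'\ge j}x_{j'}P^{j'-j},\qquad |f|\le\frac W{P-1}\le\frac1{2T}.
\]
Since $W<P$, the integer $N$ is zero exactly when the test of level $i$ is passed. The step contributes $4(N+f)^2$ to the cost. This is at most $1/T^2$ if the test is passed and at least $1$ if it is not.

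If $\Phi$ is true, the path of Lemma \ref{l-qbf} ends with all counters equal to zero. It is an accepting run of cost at most $\ell_0/T+\ell_0/T^2\le1/100$, so the automaton is cheap. If $\Phi$ is false, every accepting run either has length at least $T$ or fails a test, so the automaton is expensive. Theorem \ref{t-reduction} with $r=1$ completes the proof.
\end{proof}

\section{A fixed number of matrices}\label{s-fixed}

In the preceding section the formula was stored in the graph of the automaton. With two counters the graph can be fixed once and for all, and the instance is stored in the updates.

\begin{theorem}\label{t-fixed}
There is a constant $m_0$ such that the gap problem is PSPACE-hard for $m_0$ matrices of size $3$, and also for two matrices of size $3m_0$.
\end{theorem}

\begin{proof}
Fix a deterministic Turing machine that accepts a PSPACE-hard language and never leaves the part of the tape occupied by its input and two end markers. Such machines are obtained by padding the inputs. We simulate it by a deterministic \emph{queue machine} over an alphabet $\{0,\dots,b-1\}$. An instruction $(p,\alpha)\to(q,\beta)$ of the queue machine removes the first letter $\alpha$ of the queue, appends the letter $\beta$, and changes the state from $p$ to $q$. The queue holds the tape, with the scanned cell marked, and one full rotation performs one move. Each removed letter is kept in the finite control for one step before it is appended, so that the mark can also be moved to the left. The length $N$ of the queue does not change during a computation, and there is one accepting state, which has no instructions.

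Encode the queue $\alpha_0\cdots\alpha_{N-1}$ by the integer $\sum_i\alpha_ib^i$. We use two counters and replace each instruction $(p,\alpha)\to(q,\beta)$ by five transitions through two new states $p'$ and $p''$:
\[
\begin{array}{|l|c|c|}
\hline
\mbox{Transition}&\mbox{Update}&\mbox{Weight}\\
\hline
p\to p'&(-\alpha,0)&(0,0)\\
p'\to p'&(-b,1)&(0,0)\\
p'\to p''&(0,0)&(1,0)\\
p''\to p''&(1,-1)&(0,0)\\
p''\to q&(\beta b^{N-1},0)&(0,1)\\
\hline
\end{array}
\]
Suppose that these transitions are entered with counter values $(x,0)$, where $x$ encodes a queue. Their quadratic cost is an integer. It is zero exactly when both loops are taken the same number $j$ of times and $x=\alpha+bj$. In that case $\alpha$ is the first letter of the queue, and the new counter values are $(j+\beta b^{N-1},0)$, which encode the next queue.

Add a new state $0$, with a transition to the initial state of the queue machine that loads the initial queue into the first counter. Let $s$ be the accepting state, and give it a loop with update $(-1,0)$. Both new transitions have weight zero. There is now an accepting run of quadratic cost zero if and only if the machine accepts.

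An accepting computation never repeats a configuration. If the queue machine has $c$ states, the corresponding run therefore has length at most
\[
\ell_0=1+b^N+cb^N(3+2b^N).
\]
With $T=100\,\ell_0$, the automaton is cheap if the machine accepts and expensive if it does not. Its graph does not depend on the input. The first statement follows from Theorem \ref{t-reduction} with $r=2$.

For the second statement we use the block construction of \cite{BT}. Let $A_1,\dots,A_{m_0}$ and $\delta$ satisfy (\ref{gap}). Let $B_1=\mathrm{diag}(A_1,\dots,A_{m_0})$, and let $B_2$ permute the $m_0$ blocks cyclically. A product of $B_1$ and $B_2$ has one possibly nonzero block in each block row, and this block is a product of the $A_i$. So $\rho(B_1,B_2)\le1$ if $\rho\le1-\delta$. Conversely, every $A_\sigma$ occurs as a block in a product of at most $m_0|\sigma|$ factors $B_1$ and $B_2$. So if $\rho\ge1+\delta$, then
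\[
\rho(B_1,B_2)\ge(1+\delta)^{1/m_0}\ge1+4\delta',\qquad\mbox{where }\delta'=\frac\delta{8m_0}.
\]
After division by $1+2\delta'$, the pair satisfies (\ref{gap}) with $\delta'$ in place of $\delta$, and with the same answer.
\end{proof}

\section{Computational complexity analysis}\label{s-complexity}

We call an approximation or promise problem PSPACE-complete if it can be solved in polynomial space and every language in PSPACE reduces to it in polynomial time. Theorems \ref{t-upper}, \ref{t-two} and \ref{t-fixed} together give our main result.

\begin{theorem}\label{t-main}
Approximating the joint spectral radius of rational matrices with relative accuracy $1-\epsilon$, where $\epsilon$ is written in binary, is PSPACE-complete, and so is the gap problem. Both problems remain PSPACE-complete for
\begin{enumerate}
\item matrices of size $2$ with positive entries;
\item $m_0$ matrices of size $3$;
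\item two matrices of size $3m_0$.
\end{enumerate}
\end{theorem}

One may always repeat a matrix, or border all the matrices with zeros. Hence the problem is PSPACE-complete for every fixed size $n\ge2$. When both the size $n\ge3$ and the number $m\ge2$ are fixed, it is PSPACE-complete with at most finitely many exceptions $(n,m)$.

The accuracy does not have to be part of the input.

\begin{corollary}
Approximating the joint spectral radius of a list of $2\times2$ matrices with positive integer entries, with additive error at most $1$, is PSPACE-complete.
\end{corollary}

\begin{proof}
Multiply the matrices of Theorem \ref{t-two} by a common denominator $D\ge2/\delta$. The joint spectral radius is then at most $D-2$ or at least $D+2$. The upper bound follows from Theorem \ref{t-upper}, since $\rho$ is at most twice the largest entry.
\end{proof}

Stability is usually certified by an invariant polytope \cite{GP}, a polynomial Lyapunov function \cite{PJ} or a path-complete family of such functions \cite{AJPR}. Instability is certified by a product whose spectral radius exceeds one. The next corollary applies to all these certificates, and to any compressed description of them that can still be checked efficiently.

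\begin{corollary}
Consider the instances of the gap problem that consist of positive $2\times2$ matrices. Unless NP${}={}$PSPACE, there is no system of certificates of polynomial length, verifiable in polynomial time, that certifies all the stable instances and no unstable one. The same holds with ``stable'' and ``unstable'' exchanged.
\end{corollary}

\begin{proof}
By Theorem \ref{t-two}, such a system would place a PSPACE-complete language, or its complement, in NP. The class PSPACE is closed under complementation.
\end{proof}

Blondel and Nesterov \cite{BN} proved that it is NP-hard to decide whether a sum of Kronecker powers has spectral radius less than one, and they asked how efficiently this spectral radius can be computed. For exponents written in binary we get the exact answer. No promise is involved here.

\begin{corollary}
Given rational matrices $A_1,\dots,A_m$ and an even integer $k\ge2$ in binary, it is PSPACE-complete to decide whether
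\[
\rho(A_1^{\otimes k}+\cdots+A_m^{\otimes k})<1 .
\]
This remains true in each of the three cases of Theorem \ref{t-main}.
\end{corollary}

\begin{proof}
Membership in PSPACE is Theorem \ref{t-upper}. Given an instance of the gap problem, choose an even $k>(\ln m)/\delta$, so that $m(1-\delta)^k<1$. By Lemma \ref{l-lift}, the inequality holds if $\rho\le1-\delta$ and fails if $\rho\ge1+\delta$.
\end{proof}

Finally, a power of $1/\epsilon$, as in the known algorithms for fixed size, cannot be avoided. We use the exponential time hypothesis in the following form, which is equivalent to the usual one by \cite{IPZ}: for some $c_0>0$, instances of 3-SAT with $N$ variables and clauses in total cannot be solved in time $O(2^{c_0N})$.

\begin{corollary}
Under the exponential time hypothesis there is a constant $c>0$ with the following property. No algorithm approximates the joint spectral radius of positive $2\times2$ matrices with relative accuracy $1-\epsilon$ in time $L^{O(1)}\epsilon^{-c}$, where $L$ is the length of the input.
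\end{corollary}

\begin{proof}
The textbook reduction turns such an instance of 3-SAT into an instance of subset sum with $\nu=O(N)$ numbers of $O(N)$ bits each. Consider a one-counter automaton that is a chain of $\nu+1$ steps, with all weights zero and $T=100(\nu+1)$. Step $i\le\nu$ adds either $0$ or the $i$-th number, and the last step subtracts the target. The automaton is cheap if the instance has a solution, and otherwise it has no accepting run. Theorem \ref{t-reduction} gives an instance of the gap problem with $L=N^{O(1)}$ and $1/\delta=2^{O(N)}$. For small enough $c$, running the algorithm with $\epsilon=\delta$ would contradict the hypothesis.
\end{proof}

\section{Discussion}\label{s-discussion}

The hard instances are not in conflict with the simple structure found for well-known families of $2\times2$ matrices. For the matrices that simulate transitions, the projective action contracts by a factor exponentially close to one. The projective coordinate therefore retains polynomially many bits for an exponentially long time, and this is the memory used in Section \ref{s-two}. It would be interesting to know how the complexity changes when a definite rate of contraction is imposed.

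The construction applies equally to the lower spectral radius $\lim_\ell\min_{|\sigma|=\ell}\|A_\sigma\|^{1/\ell}$. If $h$ is replaced by $-h$ in (\ref{matrices}), the proof of Lemma \ref{l-linear} gives $|\ln\gamma_\sigma+hG_\sigma|\le3\delta|\sigma|$. The lower spectral radius is then at least $e^{-3\delta}$ for an expensive automaton and at most $e^{-9\delta}$ for a cheap one. It too is PSPACE-hard to approximate for positive $2\times2$ matrices.

Our classification leaves out one infinite family of cases, namely a \emph{fixed} number of $2\times2$ matrices. The proof of Theorem \ref{t-two} needs a growing number of different weights, and hence of different matrices. We do not know whether the digits of the joint spectral radius of two $2\times2$ matrices can be computed in polynomial time. We have also made no attempt to minimize $m_0$, so pairs of $3\times3$ matrices are among the finitely many other cases that are not covered.

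\end{document}
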